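# A nonlinear Perron–Frobenius formula with optimal finite-size error for conditioned population processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time fluctuations of a population process are governed by the dominant eigenvalue of a biased generator. Chabane, Lazarescu and Verley conjectured that at large volume $N$ this eigenvalue is given by a max-min formula, and that the Hamilton–Jacobi equation has a smooth, globally stable solution from which an effective process can be built. We show that both statements are false for a bimolecular network satisfying all their assumptions, and we prove a theorem that replaces them. For every closed network of mass-action type, and for confined open ones, the dominant eigenvalue is $NE^\star+O(1)$, where $E^\star$ is the Mañé critical value of the biased Hamiltonian. The order of the error is optimal. No reversibility or irreducibility is required, and the optimal trajectories may be time-dependent, non-unique, or on the boundary where rates vanish. For closed networks we also construct a rectified process whose relative entropy rate with respect to the canonical ensemble is bounded uniformly in the volume.

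## 1 Introduction

An equilibrium free energy is useful because, at large volume, it solves a variational problem involving only a few macroscopic variables. For time-averaged currents and densities, the corresponding object is the scaled cumulant generating function (SCGF). At finite volume it is the dominant eigenvalue of a biased generator [2]. The associated eigenvector defines the driven process, in which the fluctuation of interest is typical [3, 4]. It is natural to ask which macroscopic problem replaces this spectral problem, and how accurate the replacement is.

Chabane, Lazarescu and Verley [1] proposed an answer in terms of the biased Hamiltonian $H(p,z)$. They conjectured that the Hamilton–Jacobi (HJ) equation $H(\nabla W,z)=E$ has two global analytic solutions, one stable and one unstable, at the level $H_0^\star=\max_z\min_pH$. From this they deduced that $H_0^\star$ is the SCGF per unit volume, and they used the stable solution to *rectify* the biased dynamics.

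The closest rigorous result is due to Baake, Baake, Bovier and Klein [5]. They proved a static maximum principle with error $O(1/N)$ for *reversible* matrices with an interior maximizer, using the Rayleigh–Ritz formula. Without reversibility, time-dependent trajectories can dominate. This was found for lattice gases by Bodineau and Derrida [6], and on finite graphs by Gabrielli and Renger [7], who take the large-volume limit before the long-time limit. Finite-time large deviation principles for reaction networks are proved in [8, 9, 10]. For uniformly elliptic diffusions, Bertini, Gabrielli and Landim [11] showed that the long-time and small-noise limits commute, without a rate.

Rates are known for related ergodic problems with coercive Hamiltonians on the torus. They are linear in the viscosity for the viscous HJ equation [12], and of order $N^{-1/2}$ for a lattice approximation [13]. At finite time, the optimal vanishing viscosity rate contains an additional logarithm [14].

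In this work we obtain the optimal error $O(1/N)$, with no logarithm, for irreversible networks with arbitrary stoichiometry. Their Hamiltonians degenerate at the boundary of state space and need not be coercive anywhere. We therefore use no regularity theory for the HJ equation, and compare jump processes with continuous trajectories directly.

Section 2 recalls biasing at finite volume. Section 3 introduces the critical value and the optimal fluxes. Section 4 states and proves the main theorem, and Section 5 deduces a rectification procedure. In Section 6 we return to the conjecture of [1], identify cases in which its formula is right, and give a counterexample. Two lemmas on counting processes are proved in the appendices.

## 2 Population processes: Exponential biasing and driven process

### 2.1 Biased generator

We consider $d$ species and $R$ reactions $y_\alpha\to y'_\alpha$, where $y_\alpha,y'_\alpha\in\mathbb Z_+^d$ and $\nu_\alpha=y'_\alpha-y_\alpha\ne0$. Fix $z^\circ\in(0,\infty)^d$ and integer vectors $n_N$ such that $n_N-Nz^\circ$ is bounded. The microscopic and macroscopic state spaces are

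$$\mathcal X_N=\Big(n_N+\sum_\alpha\mathbb Z\nu_\alpha\Big)\cap\mathbb Z_+^d,\qquad Z=\Big(z^\circ+\sum_\alpha\mathbb R\nu_\alpha\Big)\cap\mathbb R_+^d .$$

Reaction $\alpha$ has rate $k^N_\alpha(n)$, and $J_\alpha(t)$ counts its occurrences. We bias the path probability by $\exp[\sum_\alpha\gamma_\alpha J_\alpha(T)+N\int_0^TU(n/N)\,dt]$. A path, which records the type and time of each reaction, then has weight

$$\prod_{\text{jumps}}a^N_\alpha(n(t^-))\;\exp\int_0^Tv^N(n(t))\,dt, \tag{2.1}$$

with $a_\alpha^N=e^{\gamma_\alpha}k^N_\alpha$ and $v^N(n)=NU(n/N)-\sum_\alpha k_\alpha^N(n)$. The biased generator, acting on functions, is

$$(\kappa f)(n)=\sum_\alpha a^N_\alpha(n)f(n+\nu_\alpha)+v^N(n)f(n).$$

For a finite set $F\subset\mathcal X_N$, let $\Gamma_F$ be the dominant eigenvalue of the submatrix of $\kappa$ indexed by $F$. Let $\mathcal Z_{F,T}$ be the total weight of the paths that stay in $F$, with any initial state. Then $\ln\mathcal Z_{F,T}=T\Gamma_F+o(T)$. Dividing (2.1) by $\mathcal Z_{F,T}$ gives the canonical ensemble $\mathbb P^{\rm cano}_{F,T}$. We study

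$$\Gamma_N=\sup_F\Gamma_F .$$

If $\mathcal X_N$ is finite and irreducible, $\Gamma_N$ is the SCGF. If it is finite and reducible, $\Gamma_N$ is the SCGF for the most favourable initial state. If it is infinite, $\Gamma_N$ is the usual generalized principal eigenvalue.

### 2.2 Driven process

The supremum may be restricted to irreducible sets $F$. For such a set, let $h>0$ be the Perron eigenfunction, extended by zero outside $F$. The driven process has rates $K_\alpha(n)=a_\alpha^N(n)h(n+\nu_\alpha)/h(n)$, and we write $\langle\cdot\rangle$ for its stationary average.

The eigenvalue equation reads $v^N+\sum_\alpha K_\alpha=\Gamma_F$. Since the mean increment of $\ln h$ vanishes in the stationary state,

$$\Gamma_F=\Big\langle v^N+\sum_\alpha K_\alpha\big(1+\ln a_\alpha^N-\ln K_\alpha\big)\Big\rangle. \tag{2.2}$$

Here and below, a term multiplied by a vanishing rate is zero.

## 3 Large volume: Biased Hamiltonian and spectral problem

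### 3.1 Assumptions

Fix $q\ge\max(1,\max_\alpha\sum_iy_{\alpha i})$ and put $\omega(z)=(1+|z|)^q$. The macroscopic data are a function $v$ and rates $a_\alpha(z)=r_\alpha(z)\prod_iz_i^{y_{\alpha i}}$ with $r_\alpha>0$. The biased Hamiltonian and Lagrangian are

$$H(p,z)=\sum_\alpha a_\alpha(z)e^{\nu_\alpha\cdot p}+v(z),\qquad 
\mathscr L(\lambda,z)=\sum_\alpha\Big[\lambda_\alpha\ln\frac{\lambda_\alpha}{a_\alpha(z)}-\lambda_\alpha\Big]-v(z).$$

We make three assumptions.

**(A1) Scaling.** Uniformly on $\mathcal X_N$,

$$a^N_\alpha(n)=e^{O(1/N)}\,N\,r_\alpha\Big(\frac nN\Big)\prod_i\prod_{l=0}^{y_{\alpha i}-1}\frac{n_i-l}{N},\qquad v^N(n)=Nv\Big(\frac nN\Big)+O\Big(\omega\Big(\frac nN\Big)\Big).$$

**(A2) Regularity.** On $\mathbb R_+^d$ the functions $r_\alpha$ and $v$ are $C^2$. For $j=0,1,2$, they satisfy $|\nabla^j\ln r_\alpha|\le C(1+|z|)^{-j}$ and $|\nabla^jv|\le C(1+|z|)^{q-j}$.

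**(A3) Confinement.** There are $\bar p\in\mathbb R^d$ and $c>0$ such that $H(\bar p,z)\le C-c\,\omega(z)$ on $Z$.

We call the network *closed* if $Z$ is compact. In that case (A3) is automatic, and (A2) only asks for smoothness, since the data can be modified far from $Z$. Every closed mass-action network is thus covered, with any $\gamma$ and any smooth $U$. So are mean-field models such as the Brownian Donkey of [1]. The open network $A\rightleftharpoons2X\rightleftharpoons B$ of [1] satisfies (A3) for large $\bar p$.

Throughout, $c$ and $C$ denote positive constants depending only on the network and on the constants in these assumptions. Since $a_\alpha\le C\omega$, there is $\epsilon>0$ such that

$$e^\epsilon\sum_\alpha a_\alpha e^{\nu_\alpha\cdot\bar p}+v\le C-\epsilon\,\omega\quad\text{on }Z. \tag{3.1}$$

For large $N$ and a smaller $\epsilon$, the same bound holds for $a_\alpha^N/N$ and $v^N/N$ on $\mathcal X_N$. Indeed, $n/N$ lies within $C(1+|n/N|)/N$ of $Z$.

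### 3.2 Critical value and optimal fluxes

For a compact set $B\subset Z$ containing $z^\circ$, define

$$E(B)=\inf_{W\in C^\infty(\mathbb R^d)}\ \max_{z\in B}H(\nabla W(z),z),\qquad E^\star=\sup_BE(B). \tag{3.2}$$

For a closed network $E^\star=E(Z)$. This is the inf-max expression of Mañé's critical value [15]. Note that $v(z^\circ)\le E(B)\le C$.

We shall often use Young's inequality,

$$b(1+\ln a-\ln b)+bu\le ae^u\qquad(a,b\ge0,\ u\in\mathbb R). \tag{3.3}$$

Taking $u=\nu_\alpha\cdot\nabla W$, we see that every trajectory in $B$ with $\dot z=\sum_\alpha\lambda_\alpha\nu_\alpha$ and $\lambda\geq0$ satisfies

$$-\int_0^T\mathscr L(\lambda,z)\,dt\le T\max_BH(\nabla W,\cdot)+2\max_B|W|. \tag{3.4}$$

The next lemma shows that the resulting bound is attained. It adapts Mather's minimizing measures [16] to our setting. We include a proof because $H$ is not coercive.

**Lemma 1.** *There exist a probability $\pi$ on $B$ and nonnegative functions $\lambda^\star_\alpha\in L^1(\pi)$ with the following properties.*

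1. *$-\int\mathscr L(\lambda^\star,z)\,d\pi=E(B)$, and $\int(\omega+\sum_\alpha\lambda_\alpha^\star)\,d\pi\le C$.*
2. *For every minimizing sequence $W_l$ in (3.2), $a_\alpha e^{\nu_\alpha\cdot\nabla W_l}\to\lambda_\alpha^\star$ in $L^1(\pi)$.*
3. *For every $T$, there is a random absolutely continuous solution on $[0,T]$ of*
$$\dot z=\sum_\alpha\lambda_\alpha^\star(z)\,\nu_\alpha \tag{3.5}$$
*that stays in $B$ and has law $\pi$ at every time.*

*Proof.* The integral $\int H(\nabla W,z)\,d\pi$ is convex in $W$ and linear in $\pi$, and the probabilities on $B$ form a compact convex set. The minimax theorem gives a $\pi$ such that $\inf_W\int H(\nabla W,z)\,d\pi=E(B)$.

Put $\lambda^W_\alpha=a_\alpha e^{\nu_\alpha\cdot\nabla W}$ and $I(W)=\sum_\alpha\int\lambda_\alpha^W d\pi$. The identity

$$\sum_\alpha\int\Big(\sqrt{\lambda^W_\alpha}-\sqrt{\lambda_\alpha^{W'}}\Big)^2d\pi=I(W)+I(W')-2I\Big(\frac{W+W'}2\Big)$$

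shows that $\lambda^{W}$ converges in $L^1(\pi)$, to the same limit $\lambda^\star$, along all minimizing sequences of $I$. Minimizing sequences of (3.2) also minimize $I$, which proves point 2.

For smooth $\phi$, passing to the limit in $I(W_l+t\phi)\ge\inf I$ gives $\sum_\alpha\int\lambda_\alpha^\star(e^{t\nu_\alpha\cdot\nabla\phi}-1)\,d\pi\ge0$ for all $t$. Hence

$$\sum_\alpha\int\lambda_\alpha^\star\,\nu_\alpha\cdot\nabla\phi\,d\pi=0. \tag{3.6}$$

The superposition principle [17] states that a probability solution of the continuity equation with an integrable velocity field is the family of marginals of a random integral curve. Applied to (3.6), it gives point 3.

Now replace each $W_l$ by the minimizer of $I$ on the segment $\{tW_l:0\le t\le1\}$. The first-order condition gives $\sum_\alpha\int\lambda_\alpha^{W_l}\ln(\lambda_\alpha^{W_l}/a_\alpha)\,d\pi\le0$. By Fatou's lemma the same holds for $\lambda^\star$. Therefore $-\int\mathscr L\,d\pi\ge\int v\,d\pi+\inf I=E(B)$. The converse inequality follows from (3.3) and (3.6).

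Finally, apply (3.3) with $u=\epsilon+\nu_\alpha\cdot\bar p$, and then (3.6) and (3.1). This gives $E(B)+\epsilon\int(\omega+\sum_\alpha\lambda^\star_\alpha)\,d\pi\le C$. ∎

## 4 Spectral properties at large volume

### 4.1 The dominant eigenvalue

**Theorem 1.** *Under (A1)–(A3), there are constants $C$ and $N_0$ such that*

$$\left|\frac{\Gamma_N}{N}-E^\star\right|\le\frac CN\qquad\text{for all }N\ge N_0 .$$

We make three remarks before the proof.

- For closed networks, $C$ is uniform on bounded sets of biases. It does not deteriorate at dynamical phase transitions.
- By (3.4) and Lemma 1, $-E(B)$ is the long-time limit of the least action per unit time in $B$. For closed networks, taking the long-time limit first therefore gives the value predicted by the large-volume path integral.
- The order $1/N$ is optimal. Take $N$ particles of two species and the four reactions $X_i+X_j\to X_{3-i}+X_j$, with $i,j\in\{1,2\}$ and unit rate constants. The total rate is $N-1$ in every state. Biasing each reaction by $\gamma$ gives exactly $\Gamma_N=(N-1)(e^\gamma-1)$.

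The proof converts continuous reaction counters into integer ones, and conversely. Doing so with variance $m$ costs an entropy of order $1/m$ per jump. In the bulk $m$ can be of order $N$, which is the scale of the Gaussian test vectors of [5]. Near the boundary $m$ must shrink, and the cost grows. We pay for it by shifting the state inwards by a large but *bounded* number of particles, which raises the small mass-action rates by the required amount.

### 4.2 Local estimates

For $x\in(0,\infty)^d$, put

$$\rho_\alpha(x)=\sum_i\frac{y_{\alpha i}}{x_i},\qquad\sigma_\alpha(x)=\sum_i\frac{y_{\alpha i}+y'_{\alpha i}}{x_i},\qquad M_\alpha(x)=\frac1{4R\,\sigma_\alpha(x)} .$$

Given a volume $N'\ge1$, let $\ell_\alpha(x)=\ln[N'a_\alpha(x/N')]$ and $V(x)=N'v(x/N')$.

**Lemma 2.** *Let $\tilde x=x+\sum_\beta\nu_\beta\delta_\beta$ with $|\delta_\beta|\le2M_\beta(x)$, and let $D=\sum_\beta\sigma_\beta(x)\delta_\beta^2$. Then $|\tilde x_i-x_i|\le x_i/2$, and*

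$$\begin{aligned}
\Delta_\alpha:=\ell_\alpha(\tilde x)-\ell_\alpha(x)&=\sum_\beta\delta_\beta\,\nu_\beta\cdot\nabla\ell_\alpha(x)+O(\sigma_\alpha D),\\
V(\tilde x)-V(x)&=\sum_\beta\delta_\beta\,\nu_\beta\cdot\nabla V(x)+O\big(\omega(x/N')\,D\big).
\end{aligned}$$

*Moreover, $|\nu_\beta\cdot\nabla\ell_\alpha|\le C\min(\sigma_\alpha,\sigma_\beta)$ on the segment $[x,\tilde x]$. In particular $|\Delta_\alpha|\le C$ and $\Delta_\alpha^2\le C\sigma_\alpha D$.*

*Proof.* The first claim follows from $|\nu_{\beta i}|\le x_i\sigma_\beta$. The first two derivatives of $\sum_iy_{\alpha i}\ln x_i$ along $\nu_\beta$ are controlled by

$$\sum_i\frac{y_{\alpha i}|\nu_{\beta i}|}{x_i}\le C\min(\sigma_\alpha,\sigma_\beta),\qquad\sum_i\frac{y_{\alpha i}\nu_{\beta i}^2}{x_i^2}\le C\sigma_\alpha\sigma_\beta .$$

The derivatives of $\ln r_\alpha(x/N')$ and of $V$ are controlled by (A2), because $1/(N'+|x|)\le\sigma_\beta$ for every $\beta$. We conclude by Taylor's formula and the Cauchy–Schwarz inequality. ∎

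In the next two subsections, $A$ is a large constant to be chosen and $N\ge2A$. Constants that depend on $A$ are written $C_A$. Terms $o(T)$ are taken at fixed $N$, $B$ and $F$. We write $\operatorname{Ent}$ for relative entropy.

### 4.3 From trajectories to jumps: lower bound

The following rounding lemma is proved in Appendix A.

**Lemma 3.** *Let $m(\xi)\ge100$ be $1$-Lipschitz on a compact interval. There are probabilities $P(\xi)$ and $Q(\xi)$ on the integers $j$ with $|j-\xi|\le\sqrt{m(\xi)}+1$ such that*

$$\sum_jjP_j=\xi,\qquad\Big|\sum_jjQ_j-\xi\Big|\le2,\qquad\operatorname{Ent}(Q|P)\le\frac Cm$$

*for almost every $\xi$. The pure birth process $Y$ with rates $Q_j/P_j$, started from the law $P$, has law $P(\xi)$ at every time $\xi$.*

*Step 1: The process.* Fix $B$, and take a trajectory $z(t)$ from Lemma 1, with fluxes $\lambda(t)=\lambda^\star(z(t))$. Put

$$x(t)=(N-A)z(t)+s,\qquad s=Az^\circ+n_N-Nz^\circ .$$

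For large $A$ we have $cA\le s_i\le CA$ and $M_\alpha(x(t))\ge100$. We can write $x(t)=n_N+\sum_\alpha\nu_\alpha X_\alpha(t)$, where $\dot X_\alpha=(N-A)\lambda_\alpha$. Define the $1$-Lipschitz windows

$$m_\alpha(\xi)=\min_{0\le t\le T}\big[M_\alpha(x(t))+|\xi-X_\alpha(t)|\big].$$

Let $Y_\alpha$ be independent birth processes given by Lemma 3, and set

$$n(t)=n_N+\sum_\alpha\nu_\alpha\,Y_\alpha(X_\alpha(t)). \tag{4.1}$$

The displacements $\delta_\alpha=Y_\alpha(X_\alpha)-X_\alpha$ satisfy $|\delta_\alpha|\le\sqrt{M_\alpha}+1$. Lemma 2 thus applies with $N'=N$ and $D\le C$. In particular $n_i\ge x_i/2$, and $n(t)$ stays in a finite set $F\subset\mathcal X_N$ that does not depend on $T$ or on the trajectory.

*Step 2: The cost of the windows.* Drop the index $\alpha$ and write $M(t)=M(x(t))$. We claim that

$$\int_{X(0)}^{X(T)}\frac{d\xi}{m(\xi)}\le\int_0^T\frac{\dot X}{M}\,dt+\int_0^T|d\ln M| . \tag{4.2}$$

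Call $\xi$ a contact point if $m(\xi)=M(t)$ for some $t$ with $X(t)=\xi$. All but countably many $\xi$ have a unique preimage, so the contact points contribute at most the first term on the right.

If the minimum defining $m(\xi)$ is attained at $t$, then $X(t)$ is a contact point. The remaining points therefore form non-overlapping intervals, on each of which $m$ rises with unit slope from a contact point $\zeta$ to an endpoint $\zeta'$. Such an interval contributes $\ln m(\zeta')-\ln m(\zeta)$. Since $m=M$ at $\zeta$ and $m\le M$ at $\zeta'$, this is at most the variation of $\ln M$ over the corresponding time interval. These time intervals can be chosen not to overlap, because $X$ is monotone. This proves (4.2).

Next, $|d\ln M_\alpha|\le\sum_i|dx_i|/x_i\le\sum_\beta\sigma_\beta\,dX_\beta$. Also,

$$\sum_\beta\dot X_\beta\sigma_\beta=2\sum_\beta\dot X_\beta\rho_\beta+\frac d{dt}\sum_i\ln x_i .$$

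Combining these two facts with (4.2) gives

$$\sum_\alpha\int_0^T\dot X_\alpha\Big(\sigma_\alpha+\frac1{m_\alpha}\Big)dt\le C\sum_\alpha\int_0^T\dot X_\alpha\rho_\alpha\,dt+o(T). \tag{4.3}$$

*Step 3: The entropy.* In the process (4.1), reaction $\alpha$ has intensity $\tilde K_\alpha=\dot X_\alpha Q_j/P_j$, where $j$ is the value of its counter. Define

$$g(t)=\mathbb E\Big[v^N+\sum_\alpha\tilde K_\alpha(1+\ln a_\alpha^N-\ln\tilde K_\alpha)\Big].$$

Let $\mathbb E_\alpha$ be the average in which counter $\alpha$ has law $Q$ and the others keep their law $P$. Then

$$g=\mathbb E\,v^N+\sum_\alpha\dot X_\alpha\big[1+\mathbb E_\alpha\ln a_\alpha^N-\ln\dot X_\alpha-\operatorname{Ent}(Q^\alpha|P^\alpha)\big].$$

The displacements have mean zero under $\mathbb E$ and bounded mean under $\mathbb E_\alpha$. By (A1) and Lemma 2,

$$\mathbb E\,v^N\ge(N-A)v(z)-C_A\,\omega(z),\qquad\mathbb E_\alpha\ln a_\alpha^N\ge\ell_\alpha(x)-C\sigma_\alpha-C/N .$$

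The inward shift now produces a gain. Since $\ln[x_i/(x_i-s_i)]\ge s_i/x_i$,

$$\ell_\alpha(x)\ge\ln[(N-A)a_\alpha(z)]+cA\rho_\alpha-C_A/N .$$

It follows that

$$g\ge-(N-A)\mathscr L(\lambda,z)+\sum_\alpha\dot X_\alpha\Big(cA\rho_\alpha-C\sigma_\alpha-\frac C{m_\alpha}\Big)-C_A\Big(\omega+\sum_\alpha\lambda_\alpha\Big).$$

The constants $c$ and $C$ do not depend on $A$. By (4.3), we can thus fix $A$ so that the time integral of the middle sum is at least $-o(T)$.

Let $\mathbb P^{\rm r}_T$ be the law of (4.1), averaged over the trajectory $z$. Given $z$ and the initial counters, a path has density $\prod_{\rm jumps}\tilde K_\alpha\exp(-\int\sum_\alpha\tilde K_\alpha\,dt)$. Compare this with (2.1), and use the convexity of relative entropy and Lemma 1. We obtain

$$0\le\operatorname{Ent}(\mathbb P_T^{\rm r}\,|\,\mathbb P^{\rm cano}_{F,T})\le\ln\mathcal Z_{F,T}-\mathbb E\int_0^Tg\,dt\le T\big[\Gamma_F-NE(B)+C\big]+o(T). \tag{4.4}$$

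Letting $T\to\infty$ and taking the supremum over $B$ gives $\Gamma_N\ge NE^\star-C$.

### 4.4 From jumps to trajectories: upper bound

Write $\psi(b|a)=b\ln(b/a)-b+a$. Consider a Markov jump process on a finite set, with filtration $\mathcal F_t$. Let $J$ count its jumps of one type, and let $K$ be their intensity. The following smoothing lemma is proved in Appendix B.

**Lemma 4.** *Let $m(t)\ge100$ be bounded, adapted, right-continuous and constant between jumps of the process. Assume $dm\le dJ$. Then there is a nondecreasing, absolutely continuous process $X$ on $[0,T]$, not adapted in general, such that $\delta=X-J$ satisfies*

$$|\delta|\le2m,\qquad\mathbb E[\delta(t)|\mathcal F_t]=0,\qquad\mathbb E[\delta(t)^2|\mathcal F_t]\le Cm(t),\qquad\mathbb E[\dot X(t)|\mathcal F_t]=K(t)$$

*and*

$$\mathbb E\int_0^T\psi(\dot X|K)\,dt\le C+C\,\mathbb E\int_0^T\frac Km\,dt .$$

*The constant $C$ is universal.*

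The exact equality $\mathbb E[\dot X|\mathcal F_t]=K$ matters, because we have no bound on $\ln K$ that is uniform in $N$.

*Step 1: Moments.* Let $F$ be finite and irreducible, and let $n(t)$ be its stationary driven process. We may assume $\Gamma_F\ge NE^\star$. Apply (3.3) to (2.2) with $u=\epsilon+\nu_\alpha\cdot\bar p$. Using $\langle\sum_\alpha K_\alpha\nu_\alpha\rangle=0$ and (3.1), we get

$$\Big\langle\omega(n/N)+\frac1N\sum_\alpha K_\alpha\Big\rangle\le C. \tag{4.5}$$

This time put

$$N'=N+A,\qquad x=n+s,\qquad s=Az^\circ-n_N+Nz^\circ .$$

Then $x/N'\in Z$. For large $A$ we again have $cA\le s_i\le CA$ and $M_\alpha(x)\ge100$.

Let $\Phi=\langle\sum_\alpha K_\alpha\sigma_\alpha(x)\rangle$. The mean increment of $\sum_i\ln x_i$ vanishes, and $\ln(1+u)\ge u-|u|/2$ for $|u|\le1/2$. Hence $\langle\sum_\alpha K_\alpha(\sigma_\alpha/2-2\rho_\alpha)\rangle\le0$, that is,

$$\Phi\le4\Big\langle\sum_\alpha K_\alpha\rho_\alpha\Big\rangle. \tag{4.6}$$

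*Step 2: The cost of the windows.* Define

$$m_\alpha(t)=\min_{0\le t'\le t}\big[M_\alpha(x(t'))+J_\alpha(t)-J_\alpha(t')\big]\le M_\alpha(x(t)).$$

These windows satisfy the hypotheses of Lemma 4. At a jump $\tau$ of type $\alpha$, there are two possibilities.

- Either $m_\alpha(\tau)=M_\alpha(x(\tau))$, and then $1/m_\alpha(\tau^-)\le C\sigma_\alpha(x(\tau^-))$.
- Or $m_\alpha$ increases by one, and then $1/m_\alpha(\tau^-)$ is at most twice the increase of $\ln m_\alpha$.

The total increase of $\ln m_\alpha$ equals its total decrease up to $o(T)$. Whenever $m_\alpha$ decreases it lands on $M_\alpha$, so $\ln m_\alpha$ decreases by no more than $\ln M_\alpha$ does. A jump of type $\beta$ changes $\ln M_\alpha$ by at most $C\sigma_\beta$. Summing over jumps and averaging, we find

$$\mathbb E\int_0^T\frac{K_\alpha}{m_\alpha}\,dt\le C\Phi T+o(T). \tag{4.7}$$

*Step 3: The action.* Apply Lemma 4 to each reaction, and set

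$$\tilde x(t)=x(t)+\sum_\alpha\nu_\alpha\delta_\alpha(t)=x(0)+\sum_\alpha\nu_\alpha X_\alpha(t).$$

By Lemma 2, $z=\tilde x/N'$ stays in a compact set $B\subset Z$ independent of $T$. It is an absolutely continuous trajectory with fluxes $\lambda_\alpha=\dot X_\alpha/N'$, and

$$-N'\mathscr L(\lambda,z)=V(\tilde x)+\sum_\alpha\dot X_\alpha\big(1+\ell_\alpha(\tilde x)-\ln\dot X_\alpha\big).$$

Dropping the index $\alpha$, each term of the sum equals

$$K+\dot X(\ell(x)-\ln K)+\dot X\Delta-\psi(\dot X|K).$$

By (3.3) and $|\Delta|\le C$,

$$\dot X\Delta\ge K(1-e^{-\Delta})-\psi(\dot X|K)\ge K\Delta-CK\Delta^2-\psi(\dot X|K).$$

Now condition on $\mathcal F_t$. The linear terms in Lemma 2 vanish, and $\mathbb E[D|\mathcal F_t]\le C\sum_\beta\sigma_\beta m_\beta\le C$. The terms in $\psi$ are controlled by Lemma 4 and (4.7). Therefore

$$-\frac{N'}T\,\mathbb E\int_0^T\mathscr L\,dt\ge\Big\langle V(x)+\sum_\alpha K_\alpha(1+\ell_\alpha(x)-\ln K_\alpha)\Big\rangle-C\Phi-C_A\langle\omega\rangle-o(1).$$

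By (3.4), the upper limit of the left side as $T\to\infty$ is at most $N'E^\star$. On the right, (A1) and $\ln(x_i/n_i)\ge s_i/x_i$ give

$$V(x)\ge v^N(n)-C_A\,\omega,\qquad\ell_\alpha(x)\ge\ln a_\alpha^N(n)+cA\rho_\alpha-C_A/N .$$

Using (2.2), (4.5) and (4.6), we arrive at

$$(N+A)E^\star\ge\Gamma_F+(cA/4-C)\,\Phi-C_A .$$

Fix $A$ so that $cA/4\ge C$. Then $\Gamma_F\le NE^\star+C$ uniformly in $F$, which completes the proof of Theorem 1. ∎

## 5 Rectification of nonlinear Markov processes

In this section the network is closed, and we take $B=Z$. The law $\mathbb P^{\rm r}_T$ of Section 4.3 is built from the optimal fluxes of Lemma 1, without any eigenvector or solution of the HJ equation. We call it the rectified process.

One can also keep the gauge transformation of [1]. For any smooth $W$, the Hamiltonian $H(p+\nabla W,z)-H(\nabla W,z)$ vanishes at $p=0$. It describes the Markov process with rates

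$$K_\alpha^W(n)=a_\alpha^N(n)\exp\Big[NW\Big(\frac{n+\nu_\alpha}N\Big)-NW\Big(\frac nN\Big)\Big].$$

**Theorem 2.** *Consider a closed network satisfying (A1)–(A2), and let $N\ge N_0$.*

1. *Under $\mathbb P^{\rm r}_T$, the state $n(t)/N$ stays almost surely within $CN^{-1/2}$ of a solution of (3.5). Moreover,*
$$\limsup_{T\to\infty}\frac1T\operatorname{Ent}\big(\mathbb P^{\rm r}_T\,|\,\mathbb P^{\rm cano}_{\mathcal X_N,T}\big)\le C .$$
2. *Let $K$ be the driven process on an irreducible class with eigenvalue $\Gamma_N$. If $H(\nabla W,z)\le E^\star+\eta$ on $Z$, its relative entropy rate with respect to $K^W$ satisfies*
$$\Big\langle\sum_\alpha\psi(K_\alpha|K_\alpha^W)\Big\rangle\le N\eta+C_W,$$
*with $C_W$ independent of $N$.*

*Proof.* On a compact state space $M_\alpha\le CN$, which gives the distance bound in point 1. The entropy bound is (4.4) combined with the upper bound of Theorem 1.

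For point 2, the mean increment of $W(n/N)$ vanishes in the stationary state. By (2.2), the left side thus equals $\langle v^N+\sum_\alpha K^W_\alpha\rangle-\Gamma_N$. By (A1) and Taylor's formula, the average is at most $N(E^\star+\eta)+C_W$. We conclude with the lower bound of Theorem 1. ∎

By (3.2), a suitable $W$ exists for every $\eta>0$. The gauge transformation therefore reproduces the driven process to any accuracy per unit volume, even when no stable solution exists.

## 6 Application to the max-min formula

### 6.1 Global solutions

Let $H_{\min}(z)=\inf_pH(p,z)$ and $H_0^\star=\sup_ZH_{\min}$. Definition (3.2) gives $H_0^\star\le E^\star$.

Let $Z^+=Z\cap(0,\infty)^d$. As in [1], a smooth solution $W$ of the HJ equation on $Z^+$ is *globally stable* if all orbits of the reduced dynamics $\dot z=\partial_pH(\nabla W,z)$ eventually remain in one compact subset of $Z^+$. It is *globally unstable* if this holds backward in time.

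**Proposition 1.** *If a smooth function $W$ on $Z^+$ satisfies $H(\nabla W,z)\le E$, then $E^\star\le E$. If $W$ is a globally stable or globally unstable solution at level $E$, then $E=E^\star=H_0^\star$.*

*Proof.* For small $t>0$, put $z_t=(1-t)z+tz^\circ$ and $W_t(z)=W(z_t)/(1-t)$. This function is smooth up to the boundary of $Z$. On a compact set $B$ we have $a_\alpha(z)\le(1+C_Bt)a_\alpha(z_t)$, so

$$H(\nabla W_t(z),z)\le(1+C_Bt)\big(E-v(z_t)\big)+v(z).$$

Letting $t\to0$ gives $E(B)\le E$.

A flow on Euclidean space in which all orbits approach one compact set has a rest point [18, Ch. V]. This applies to the reduced dynamics on the relatively open convex set $Z^+$, after a time change making it complete, and after time reversal in the unstable case. At the rest point $\partial_pH=0$, so $E=H_{\min}$ there by convexity. Hence $E\le H_0^\star\le E^\star\le E$. ∎

Suppose that $H(\cdot,z)$ is minimized on $Z^+$ by a smooth gradient field $\nabla W$. Proposition 1 then gives $E^\star=H_0^\star$, and the max-min formula holds with error $O(1/N)$. This is always the case when $Z$ is one-dimensional and reactions occur in both directions. It explains why the formula is correct for the Brownian Donkey and for the chemical network studied in [1].

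### 6.2 A ring of reactions

Consider the mass-action reactions

$$qX_j\longrightarrow(q-1)X_j+X_{j+1},\qquad j\in\mathbb Z/d\mathbb Z,$$

with $d\ge3$, $q\ge2$, unit rate constants and $z^\circ=(1,\dots,1)$. We bias every reaction by the same $\gamma$. This is a zero-range process of the kind studied in [7], and we use the travelling-wave perturbation of [6, 7]. We have

$$H=\sum_jz_j^q\big(e^{\gamma+p_{j+1}-p_j}-1\big),\qquad H_{\min}=d\,e^\gamma G-\sum_jz_j^q,\qquad G=\prod_jz_j^{q/d},$$

where $H_{\min}$ follows from the inequality of arithmetic and geometric means.

The conjecture of [1] assumes that $H$ is strictly convex and coercive in $p$, that the gradient flow of $H_{\min}$ is globally stable, and that the absolute maximum of $H_{\min}$ is unique. The first property holds on $Z^+$, for $p$ tangent to $Z$, because the jumps positively span the tangent space.

For the other two, observe that $\partial_jH_{\min}=q(e^\gamma G/z_j-z_j^{q-1})$ is, at fixed $G$, a strictly decreasing function of $z_j$. Since $\sum_j(z_j-1)=0$, it follows that $(z-z^\circ)\cdot\nabla H_{\min}<0$ for $z\ne z^\circ$. It also follows that the smallest coordinate cannot decrease along the gradient flow in $Z$. The flow thus stays in $Z^+$ and converges to $z^\circ$, which is the only critical point. All the assumptions hold, and $H_0^\star=d(e^\gamma-1)$.

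**Proposition 2.** *Suppose that*

$$e^\gamma\big(q\cos^2(\pi/d)-1\big)>q-1 .$$

*Then $\lim_N\Gamma_N/N>H_0^\star$. The HJ equation has no global smooth solution at level $H_0^\star$, and no globally stable or globally unstable smooth solution at any level.*

*Proof.* Let $\beta=q\cos(\pi/d)$ and $\Omega=2e^\gamma\beta\sin(\pi/d)$. Put $z_j=1+u_j$ and $\lambda_j=e^\gamma(1+w_j)$, with

$$u_j=\varepsilon\cos\Big(\frac{2\pi j}d-\Omega t\Big),\qquad w_j=\varepsilon\beta\cos\Big(\frac{2\pi j+\pi}d-\Omega t\Big).$$

Then $\dot z_j=\lambda_{j-1}-\lambda_j$ holds exactly. Reaction $j$ contributes to $-\mathscr L$ the amount

$$e^\gamma\Big[1-\frac{w_j^2}2+q\Big(u_j+u_jw_j-\frac{u_j^2}2\Big)\Big]-1-qu_j-\frac{q(q-1)}2u_j^2+O(\varepsilon^3).$$

Over one period, $u_j$ averages to zero. The quantities $u_j^2$, $w_j^2$ and $u_jw_j$ average to $\varepsilon^2/2$, $\varepsilon^2\beta^2/2$ and $\varepsilon^2\beta\cos(\pi/d)/2$ respectively. By (3.4),

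$$E^\star\ge H_0^\star+\frac{dq\,\varepsilon^2}4\Big[e^\gamma\big(q\cos^2(\pi/d)-1\big)-(q-1)\Big]+O(\varepsilon^3).$$

Thus $E^\star>H_0^\star$. The claims follow from Theorem 1 and Proposition 1. ∎

For the bimolecular ring with $d=6$ and $q=2$, the condition is $e^\gamma>2$. For $d=3$ and $q=5$, it is $e^\gamma>16$. The max-min formula therefore fails already in a two-dimensional state space, the lowest dimension left open by Section 6.1.

### 6.3 Chemical oscillators

A strong bias is not needed for the formula to fail. Take a closed network with $\gamma=0$ and a density bias $\varepsilon U$. Suppose that its rate equation has a periodic orbit on which the time average $\bar U$ exceeds the maximum $U_0$ of $U$ over the fixed points. Applying (3.4) to this orbit gives $E^\star\ge\varepsilon\bar U$.

The unbiased $H_{\min}$ is upper semicontinuous and nonpositive, and it vanishes only at fixed points. It is therefore bounded away from zero outside any neighbourhood of them. Hence $H_0^\star=\varepsilon U_0+o(\varepsilon)$, and $E^\star>H_0^\star$ for all sufficiently small $\varepsilon>0$.

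## 7 Conclusion

We have determined the dominant eigenvalue of a biased population process up to a bounded error, with no assumption on the structure of its optimal trajectories. The table compares the outcome with the picture proposed in [1].

| | Conjectured in [1] | Proved here |
|---|---|---|
| SCGF per unit volume | $\max_z\min_pH$ | $E^\star$ of (3.2), which can be strictly larger |
| Finite-size error | not addressed | $O(1/N)$, optimal |
| Smooth stable and unstable solutions | exist | may fail to exist at every level |
| Rectified rates | $a_\alpha e^{\nu_\alpha\cdot\nabla W_{\rm s}}$ | $\lambda_\alpha^\star=\lim_l a_\alpha e^{\nu_\alpha\cdot\nabla W_l}$ in $L^1(\pi)$ |
| Equivalence with the canonical ensemble | at leading order in $N$ | entropy rate bounded in $N$, for closed networks |

Several questions remain. We have not identified the bounded term $\Gamma_N-NE^\star$, nor the limits of the dominant eigenvectors. Condition (A3) excludes open networks that are only weakly confined along some directions. Finally, the infimum in (3.2) is a convex problem, every trial function bounds it from above, and every periodic trajectory bounds it from below. It may therefore offer a practical way to compute the SCGF with two-sided control.

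## Appendix A: Rounding a continuous counter

We prove Lemma 3. Put $w=\sqrt m$, so that $|w'|\le1/(2w)$ almost everywhere. Let $S$ be a random variable with density $\cos^2(\pi u/2)$ on $[-1,1]$. Define

$$P_j=\mathbb E\,\big(1-|\xi+wS-j|\big)_+,\qquad Q_j=\mathbb E\big[(1+w'S)\,\mathbf 1\{j\le\xi+wS<j+1\}\big].$$

Both are probabilities with the stated support. The mean of $P$ is $\xi$. The mean of $Q$ is within $1$ of $\xi+ww'\,\mathbb ES^2$, hence within $2$ of $\xi$. Differentiation gives

$$\partial_\xi P_j=Q_{j-1}-Q_j . \tag{A.1}$$

Since $\xi\pm w(\xi)$ are increasing, the set $\{P_j>0\}$ is an interval. It contains $\{Q_{j-1}>0\}$ and $\{Q_j>0\}$. On this interval the rate $Q_j/P_j$ is bounded, except possibly near the right end.

Equation (A.1) is the forward equation for these rates. By induction on $j$ and uniqueness for linear differential equations, $\mathbb P(Y=j)=P_j$ on the interval. In particular, $Y$ has almost surely left $j$ by the time $P_j$ vanishes. The birth process is thus well defined and has the stated law.

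It remains to bound the entropy. The density of $\xi+wS$ is $f^2$, where $f\geq 0$ is Lipschitz with constant $L=(\pi/2)w^{-3/2}$. Let

$$Q_j^0=\int_j^{j+1}f^2,\qquad f_j=\max_{[j-1,j+1]}f .$$

Both $P_j$ and $Q_j^0$ are weighted averages of $f^2$ on $[j-1,j+1]$. We distinguish two cases.

- If $f_j\ge4L$, then $P_j\ge f_j^2/4$ and $|Q_j^0-P_j|\le4Lf_j$. Hence $(Q^0_j-P_j)^2/P_j\le64L^2$.
- If $0<f_j<4L$, we use $P_j\ge\int_j^{j+1}(j+1-u)f(u)^2du\ge(Q_j^0)^2/(2f_j^2)$. The last inequality is obtained by moving the mass $Q_j^0$ as far right as the bound $f\le f_j$ allows. Hence $(Q_j^0-P_j)^2/P_j\le3f_j^2\le48L^2$.

At most $2w+3$ indices contribute, so $\chi^2(Q^0|P)\le CwL^2\le C/m$. Since $|Q_j-Q_j^0|\le|w'|Q_j^0$,

$$\operatorname{Ent}(Q|P)\le\chi^2(Q|P)\le2\chi^2(Q^0|P)+2w'^2\big(1+\chi^2(Q^0|P)\big)\le C/m .\qquad∎$$

## Appendix B: Smoothing a counting process

We prove Lemma 4. We first average over future jumps, then impose a hard bound, and finally remove the bias that this creates.

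*Step 1: Linear smoothing.* Put

$$\varphi(t,u)=\exp\Big(-\int_t^u\frac Km\Big),\qquad\delta^0(t)=\int_{(t,T]}\varphi(t,u)\,\big(dJ(u)-K(u)\,du\big).$$

Since $dm\le dJ$, we have $d_u(\varphi^2m)\le\varphi^2(dJ-2K\,du)$. Integrating and conditioning gives

$$\mathbb E[\delta^0(t)^2|\mathcal F_t]=\mathbb E\Big[\int_t^T\varphi^2K\,du\,\Big|\,\mathcal F_t\Big]\le m(t). \tag{B.1}$$

This also holds at stopping times.

*Step 2: A hard bound.* Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the jumps of $J$. On the gap $[\tau_{j-1},\tau_j)$, put

$$\theta(t)=\int_{\tau_{j-1}}^tK,\qquad\Theta_j=\theta(\tau_j^-),\qquad\mu_j=m(\tau_{j-1}).$$

On this gap $m$ is nonincreasing, and $m(\tau_j)-1\le m(t)\le\mu_j$.

Starting from $\hat\delta(T)=0$, solve backward in time

$$d\hat\delta=\big[K(1+\hat\delta/m)+b\big]dt-dJ,$$

where $b$ is defined gap by gap as follows. Call gap $j$ *bad* if $\tau_j\le T$ and $\hat\delta(\tau_j)>\mu_j$. On a bad gap set $b(t)=4\varphi(t,\tau_j)K(t)\theta(t)/\Theta_j^2$. Elsewhere set $b=0$. On a gap with $\tau_j\le T$, the solution is

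$$\hat\delta(t)=\varphi(t,\tau_j)\Big[\hat\delta(\tau_j)+1-2\cdot\mathbf 1_{\rm bad}\Big(1-\frac{\theta(t)^2}{\Theta_j^2}\Big)\Big]-\int_t^{\tau_j}\varphi(t,u)K\,du . \tag{B.2}$$

The last integral lies between $0$ and $m(t)(1-\varphi(t,\tau_j))$.

We show by backward induction that $-m(\tau_j)\le\hat\delta(\tau_j)\le m(\tau_j)+2$. On the final, incomplete gap we have $-m\le\hat\delta\le0$, which starts the induction. Assume the bounds at $\tau_j$.

- The bracket in (B.2) is at least $1-m(\tau_j)\ge-m(t)$ on a good gap, and is positive on a bad one. Hence $\hat\delta(t)\ge-m(t)$.
- The bracket is at most $m(\tau_j)+3\le m(t)+4$. At $t=\tau_{j-1}$, it is at most $\mu_j+1$ on a good gap and at most $m(\tau_j)+1\le\mu_j+2$ on a bad one.

This closes the induction, and shows that at all times

$$-m\le\hat\delta\le m+4. \tag{B.3}$$

We have $\hat\delta=\delta^0-e$, where $e(t)=\int_t^T\varphi(t,u)b(u)\,du\ge0$. By (B.1) and Chebyshev's inequality,

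$$\mathbb P(\text{gap }j\text{ is bad}\,|\,\mathcal F_{\tau_j})\le m(\tau_j)/\mu_j^2\le2/\mu_j\le2/m(\tau_j^-). \tag{B.4}$$

Since $e(t)\le2\sum_{t<\tau_j\le T}\mathbf 1_{\rm bad}\,\varphi(t,\tau_j)$, it follows that

$$\mathbb E[e(t)|\mathcal F_t]\le4\,\mathbb E\Big[\int_t^T\varphi\,\frac Km\,du\,\Big|\,\mathcal F_t\Big]\le4 .$$

By (B.3), $|\hat\delta|\le|\delta^0|+\min(e,m)$. Thus $\hat\delta^2\le2(\delta^0)^2+2me$, and

$$\mathbb E[\hat\delta(t)^2|\mathcal F_t]\le10\,m(t). \tag{B.5}$$

*Step 3: Removing the bias.* Let $j$ be the index of the gap containing $t$. For any function $f\ge0$, the compensation formula gives

$$\mathbb E[\mathbf 1_{\tau_j\le T}f(\Theta_j)|\mathcal F_t]=\mathbb E\Big[\int_t^{\tau_j\wedge T}f(\theta)K\,du\,\Big|\,\mathcal F_t\Big]\le\int_{\theta(t)}^\infty f . \tag{B.6}$$

Let $\bar b(t)$ be a progressively measurable version of $\mathbb E[b(t)|\mathcal F_t]$. By (B.4), and by (B.6) with $f(\theta)=\theta^{-2}$, we have $0\le\bar b\le8K/m$. Hence $\bar K=K-\bar b$ lies in $[K/2,K]$.

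Define $\delta$ by

$$d\delta=\big[\bar K(1+\delta/m)+b\big]dt-dJ,\qquad\delta(T)=0,$$

with the same $b$ as in Step 2. Writing $\bar\varphi(t,u)=\exp(-\int_t^u\bar K/m)$, we have

$$\delta(t)=\int_{(t,T]}\bar\varphi(t,u)\,\big[dJ-K\,du-(b-\bar b)\,du\big].$$

The kernel $\bar\varphi(t,u)$ is continuous in $u$ and $\mathcal F_u$-measurable. Therefore $\mathbb E[\delta(t)|\mathcal F_t]=0$.

Subtracting the equations for $\delta$ and $\hat\delta$ gives

$$\delta(t)-\hat\delta(t)=\int_t^T\bar\varphi\,\bar b\,(1+\hat\delta/m)\,du\in[0,48],$$

where we used $\bar b\le16\bar K/m$ and $0\le1+\hat\delta/m\le3$. By (B.3), $-m\le\delta\le2m$. By (B.5), $\mathbb E[\delta^2|\mathcal F_t]\le Cm$.

The process $X=J+\delta$ is absolutely continuous, with

$$\dot X=\bar K(1+\delta/m)+b\ge0,\qquad\mathbb E[\dot X|\mathcal F_t]=\bar K+\bar b=K .$$

*Step 4: The entropy cost.* Where $K=0$, we also have $\dot X=0$. Elsewhere, write $\dot X=K(1+u)+b$, with $0\le1+u\le3$ and $|u|\le(|\delta|+24)/m$. The function $s\ln s-s+1$ is at most $(s-1)^2$ and has derivative $\ln s$. Hence

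$$\psi(\dot X|K)\le Ku^2+b\ln(3+b/K).$$

The first term has conditional mean at most $CK/m$. The integral of the second over gap $j$ is at most $2\cdot\mathbf 1_{\rm bad}\ln(3+4/\Theta_j)$. By (B.4) and (B.6), its mean given $\mathcal F_{\tau_{j-1}}$ is at most

$$\frac4{\mu_j}\Big[\ln7+\int_0^1\ln(3+4/\theta)\,d\theta\Big]\le\frac C{\mu_j}.$$

Finally,

$$\mathbb E\sum_{j:\,\tau_{j-1}\le T}\frac1{\mu_j}\le1+\mathbb E\sum_{j\geq1:\,\tau_j\le T}\frac1{m(\tau_j^-)}=1+\mathbb E\int_0^T\frac Km\,dt .\qquad∎$$
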